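\documentclass[11pt,leqno,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Short Proofs for the Secretary Problem with a Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplan, Naori and Raz studied the secretary problem in which a random sample of $h$ adversarial values is shown in advance and the other $n$ arrive in adversarial order. Their main result is that the optimal competitive-ratio is $h/(n+h-1)$ for $1\le h<n$, and is asymptotically $1/2$ for $h\ge n$. We give a short elementary proof. One comparison of probabilities replaces their induction, and a count over shifted geometric progressions replaces their use of Ramsey theory.

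We also show that the exponentially small error term they state for $h\ge n$ is incorrect: the optimum exceeds $1/2$ by at least $1/(8n-2)$, and by at most $O(\log n/n)$. Finally, we give a condensed proof of their guarantee for random arrival order.
\end{abstract}

\section{Introduction}

An online player who must pick one of $n$ adversarial values, presented in adversarial order, can do no better than guess. In practice she has often seen similar data before. Kaplan, Naori and Raz~\cite{KNR} captured this in the \emph{adversarial-order model with a sample} (AOS). The adversary prepares $n+h$ candidates, a random $h$ of them are disclosed as history, and the player competes with the best of the other $n$.

Let $\rho(n,h)$ be the best competitive-ratio in this model, where $n\ge2$. The main result of~\cite{KNR} is that a threshold rule is optimal for every sample size: exactly for a short history, and asymptotically in $n$ for a long one. We prove it in the form
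\begin{align*}
\rho(n,h)&=\frac{h}{n+h-1} &&\text{for } 1\le h\le n-1 &&\text{(Theorems~\ref{thm:short-lower} and~\ref{thm:short-upper})},\\
\frac12\le\rho(n,h)&\le\frac12+\frac{2+\ln n}{2n} &&\text{for } h\ge n &&\text{(Theorems~\ref{thm:long-lower} and~\ref{thm:long-upper})}.
\end{align*}
The proofs apply to all randomized algorithms, including those that use numerical values, and they rely on no outside result.

The original analysis of the threshold rule is a downward induction on conditional expectations, which is then adapted to a long history. We compare the algorithm with the optimum one rank at a time, and obtain the long history as a special case.

The larger saving is in the matching upper bound. The original proof first passes, by a Ramsey-type theorem~\cite{MSM}, to a set of values on which the algorithm acts only through comparisons. We need no such reduction. Our instances consist of $n+h$ consecutive powers of a large integer. One history is compatible with several of these instances, and the player can stop at the maximum in only one of them. Counting the histories gives the exact bound.

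Our statement differs from that of~\cite{KNR} in one respect. For $h\ge n$, the upper bound stated there is $\frac12\cdot\frac{2^n}{2^n-1}$. We do not prove this bound, because it is false for all $h\ge n\ge5$: Proposition~\ref{prop:beat} gives an algorithm with ratio $\frac12+\frac1{8n-2}$. The limit $1/2$ is unaffected, and our error term is optimal up to a logarithmic factor.\footnote{We refer throughout to the arXiv text of~\cite{KNR}. We have not compared it with the journal version.}

\subsection{Further Related Work}

Correa et al.~\cite{CCFOT} and Nuti and Vondr\'ak~\cite{NV} proved tight adversarial-order bounds in related sampling models, for the probability of selecting the maximum. Both also use Ramsey arguments. Gravin, Sun and Tang~\cite{GST} point out that the theorem of~\cite{MSM} concerns deterministic algorithms, and that randomized ones require further approximation steps, as in~\cite{CDFS}. They give an explicit general substitute, whose values have tower-type size. We know of no earlier proof of the bound $h/(n+h-1)$ that avoids a reduction to comparison-based algorithms.

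Several of our ingredients are familiar. Hiding ranks behind an almost uniform shift or scale is an old device in the game of googol; see Ferguson~\cite{Fer}. That a player cannot guess where an increasing sequence ends is folklore, and is used in~\cite{KNR,CCFOT}. Rank-by-rank comparisons appear in the single-sample prophet inequalities of Rubinstein, Wang and Weinberg~\cite{RWW} and Correa et al.~\cite{CCES}. Algorithms~\ref{alg:short}, \ref{alg:long} and~\ref{alg:ro}, and the arrival order in Theorem~\ref{thm:short-upper}, come from~\cite{KNR}. Theorem~\ref{thm:long-upper} is a quantitative version of their argument on the trade-off between adversarial and random order.

\subsection{Organization of the paper}

Section~\ref{sec:ao} defines the problem and proves the main result, first for $h<n$ and then for $h\ge n$. Section~\ref{sec:ro}, which is independent of it, treats random order. Section~\ref{sec:disc} lists what remains. The counterexample to the exponential error term is verified in Appendix~\ref{apx:beat}.

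\section{Adversarial Order}\label{sec:ao}

Fix $n\ge2$ and write $N=n+h$. The game is played as follows.
\begin{enumerate}
\item The adversary chooses a set $C$ of $N$ candidates $\alpha_1>\dots>\alpha_N$ with non-negative values. We identify a candidate with its value, and resolve equal values by a consistent tie-breaker.
\item The player is shown $n$ and a uniformly random $h$-subset $H\subseteq C$, the \emph{history set}. The rest, $O=C\setminus H$, is the \emph{online set}.
\item Knowing $H$, the adversary arranges $O$ in a sequence $c_1,\dots,c_n$.
\item The player sees this sequence one candidate at a time. She may accept a single candidate, and only on its arrival.
\end{enumerate}
Let $\ALG$ be the accepted value, or $0$ if there is none, and let $\OPT=\max O$. An algorithm is \emph{$c$-competitive} if $\E{\ALG}\ge c\cdot\E{\OPT}$ for every $C$ and every rule for ordering $O$. By averaging, the guarantee then holds for randomized ordering rules too.

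\subsection{Short History}

\begin{algo}\label{alg:short}
Accept the first candidate that is larger than $\max H$.
\end{algo}

\begin{theorem}\label{thm:short-lower}
For $1\le h\le n-1$, Algorithm~\ref{alg:short} is $\frac{h}{n+h-1}$-competitive.
\end{theorem}

\begin{proof}
For $1\le i\le h+1$, consider the events
\[
A_i=\{\alpha_1,\dots,\alpha_i\in O,\ \alpha_{i+1}\in H\},\qquad
B_i=\{\alpha_1,\dots,\alpha_{i-1}\in H,\ \alpha_i\in O\}.
\]
The $B_i$ partition the probability space, and $\OPT=\alpha_i$ on $B_i$. The $A_i$ are disjoint, and $\ALG\ge\alpha_i$ on $A_i$ in every arrival order.

Given $\alpha_i\in O$, the other candidates are split uniformly into $n-1$ online and $h$ history candidates. As $n-1\ge h$, the candidates $\alpha_1,\dots,\alpha_{i-1}$ are at least as likely to be all online as to be all in the history. Hence
\[
\Pr[A_i]=\frac{h}{N-i}\Pr[\alpha_1,\dots,\alpha_i\in O]\ge\frac{h}{N-1}\Pr[B_i].
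\]
Multiply by $\alpha_i$ and sum over $i$.
\end{proof}

Next we show that this ratio cannot be improved.

\begin{theorem}\label{thm:short-upper}
For $h\ge1$, every $c$-competitive algorithm has $c\le\frac{h}{n+h-1}$.
\end{theorem}

\begin{proof}
Fix an integer $L\ge2$ and consider the $L$ instances
\[
C_j=\{L^{j-N+1},\dots,L^{j-1},L^{j}\},\qquad j=1,\dots,L.
\]
The adversary begins with the candidates above $\max H$, in increasing order. Let $w_j$ be the probability that the algorithm accepts $L^j$ on $C_j$. On this instance $\E{\OPT}\ge\frac nN L^j$ and $\E{\ALG}\le w_jL^j+L^{j-1}$, so
\begin{equation}\label{eq:w}
c\cdot\frac nN\le w_j+\frac1L .
\end{equation}

Call an $h$-set $S$ \emph{useful} if $S\subseteq C_j\setminus\{L^j\}$ for some $j$. Only a useful history allows the maximum to be accepted. Fix a useful $S$ and let $L^s=\max S$. For each such $j$, when $H=S$ the arrivals begin with $L^{s+1},L^{s+2},\dots,L^j$. These are all prefixes of one sequence, along which the algorithm stops at most once. So its conditional probabilities of accepting $L^j$ on $C_j$, given $H=S$, sum over these $j$ to at most $1$. Therefore $S$ contributes at most $1/\binom Nh$ to $\sum_j w_j$.

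The smallest element of a useful set is one of $L^{2-N},\dots,L^{L-1}$, and its other $h-1$ elements lie among the next $N-2$ powers of $L$. Thus there are at most $(L+N)\binom{N-2}{h-1}$ useful sets, and
\[
\frac1L\sum_{j=1}^L w_j\le\frac{L+N}{L}\cdot\frac{\binom{N-2}{h-1}}{\binom Nh}
=\left(1+\frac NL\right)\frac nN\cdot\frac{h}{N-1}.
\]
Average~\eqref{eq:w} over $j$ and let $L\to\infty$.
\end{proof}

\subsection{Long History}

When $h\ge n$, the player discards part of the history.

\begin{algo}\label{alg:long}
Draw a uniformly random $(n-1)$-subset $T\subseteq H$. Accept the first candidate that is larger than $\max T$.
\end{algo}

\begin{theorem}\label{thm:long-lower}
For $h\ge n$, Algorithm~\ref{alg:long} is $1/2$-competitive.
\end{theorem}

\begin{proof}
Condition on the set $T\cup O$. Then $T$ is a uniformly random $(n-1)$-subset of it, and we are running Algorithm~\ref{alg:short} with history $T$. The proof of Theorem~\ref{thm:short-lower} holds however the order is chosen, and gives the ratio $\frac{n-1}{2n-2}=\frac12$.
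\end{proof}

We prove the upper bound in a form that also contains the trade-off of~\cite{KNR} between the two arrival models.

\begin{theorem}\label{thm:long-upper}
For any $h$, suppose that an algorithm is $c$-competitive, and that it is $c'$-competitive when $O$ arrives in uniformly random order. Then
\[
c+c'\le1+\frac{2+\ln n}{n}.
\]
In particular, taking $c'=c$, we have $c\le\frac12+\frac{2+\ln n}{2n}$.
\end{theorem}

\begin{proof}
Let $m=\lceil N\ln(n)/n\rceil<N$ and $p=m/N$. The first instance has $m$ ones and $N-m$ zeros, and arrives in random order. In the second, one zero is replaced by a large value $K$. Its order is also random, except that $K$ comes last if it is online.

Condition the first instance on $c_n=0$, and the second on $K\in O$. In both cases $m$ ones and $N-m-1$ zeros are spread uniformly over the history and the first $n-1$ rounds. So the algorithm reaches round $n$ with the same conditional probability $x$, which does not depend on $K$.

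The second instance gives $cK\frac nN\le xK\frac nN+1$, and letting $K\to\infty$ we get $c\le x$. On the first instance, $\ALG=0$ with probability at least $(1-p)x$, while $\E{\OPT}\ge1-(1-p)^n\ge1-1/n$. Hence $c'(1-1/n)\le1-(1-p)c$. Since $c,c'\le1$, this gives $c+c'\le1+p+1/n$. Finally, $p\le(1+\ln n)/n$.
\end{proof}

This completes the proof of the main result. The next proposition is not needed for it, but shows that the error term has to be at least of order $1/n$.

\begin{proposition}\label{prop:beat}
For $h\ge n\ge2$, there is an algorithm with competitive-ratio at least $\frac{2n}{4n-1}=\frac12+\frac1{8n-2}$.
\end{proposition}

The proof is in Appendix~\ref{apx:beat}. This ratio exceeds $\frac12\cdot\frac{2^n}{2^n-1}$ exactly when $2n<2^{n-1}$, that is, when $n\ge5$. The argument for the latter bound in~\cite{KNR} treats conditioning on \emph{some} zero being online as equivalent to conditioning on one \emph{designated} zero being online. The second conditioning favors splits with many online zeros, and the history reveals their number.

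\section{Random Order}\label{sec:ro}

Now let $O$ arrive in uniformly random order. We give a condensed proof of the guarantee of~\cite{KNR} for this case. The method, exposing the order backwards, is standard~\cite{KRTV,CDFS} and also underlies their proof. We merge the two selection phases, and we remove their assumption that the length of the sampling phase is an integer.

List $H$ in random order as $y_1,\dots,y_h$, and call the arrivals $y_{h+1},\dots,y_N$. This is a uniformly random ordering of $C$. Put $m_t=\min\{t,n\}$ and $\sigma=\max\{h,\,n e^{-e^{-h/n}}\}$.

\begin{algo}\label{alg:ro}
Choose $s\in\{\lfloor\sigma\rfloor,\lceil\sigma\rceil\}$ at random with mean $\sigma$. For each $t>s$, draw a uniformly random $(m_t-1)$-subset $X_t$ of $\{y_1,\dots,y_{t-1}\}$, and say that $y_t$ \emph{passes} if it is larger than every element of $X_t$. Accept the first candidate that passes.
\end{algo}

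\begin{theorem}\label{thm:ro}
In random order, the competitive-ratio of Algorithm~\ref{alg:ro} is at least
\[
\begin{cases}
e^{-e^{-h/n}} & 0\le h\le rn,\\
\frac hn\left(1-\ln\frac hn-e^{-h/n}\right) & rn<h<n,\\
1-(1-1/n)^n & h\ge n,
\end{cases}
\]
where $r\approx0.567$ solves $r=e^{-e^{-r}}$.
\end{theorem}

\begin{proof}
Fix $s$, and draw the sets $X_t$ even after the algorithm stops. Given the set $\{y_1,\dots,y_t\}$, the candidate $y_t$ passes with probability $1/m_t$. Conditioning also on $y_t$ and $X_t$ leaves $y_1,\dots,y_{t-1}$ in uniformly random order. By induction on $t>s$, the probability that no candidate before $y_t$ passes is therefore
\[
\pi_t=\prod_{k=s+1}^{t-1}\left(1-\frac1{m_k}\right),
\]
even conditioned on $\{y_1,\dots,y_{t-1}\}$, $y_t$ and $X_t$. Set $\pi_t=0$ for $t\le s$.

Let $\mu(m)$ be the expected maximum of a uniformly random $m$-subset of $C$. The set $X_t\cup\{y_t\}$ is such a subset with $m=m_t$, and $y_t$ is uniform in it. So the expected profit from $y_t$ is $\pi_t\,\mu(m_t)/m_t$. A random $m_t$-subset of $O$ contains $\max O$ with probability $m_t/n$, so $\mu(m_t)/m_t\ge\E{\OPT}/n$. Averaging over $s$, the competitive-ratio is at least $\frac1n\sum_t\E{\pi_t}$.

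If $h\ge n$, then $s=h$ and this is $\frac1n\sum_{i=0}^{n-1}(1-1/n)^i=1-(1-1/n)^n$. Otherwise $\sigma<n$, and we let $k=\lfloor\sigma\rfloor$. Then $\E{\pi_{k+1}}=k+1-\sigma$. For $k+2\le t\le n+1$ the product telescopes to $s/(t-1)$, and each later step multiplies it by $1-1/n$. Hence
\[
\sum_t\E{\pi_t}=(k+1-\sigma)+\sum_{i=k+1}^{n-1}\frac\sigma i+\frac\sigma n\sum_{i=0}^{h-1}\left(1-\frac1n\right)^i
\ge\sigma\ln\frac n\sigma+\sigma\left(1-e^{-h/n}\right),
\]
where the first two terms are at least $\int_\sigma^n\frac\sigma x\,dx$. Substitute $\sigma=ne^{-e^{-h/n}}$ for $h\le rn$, and $\sigma=h$ for $h>rn$.
\end{proof}

\section{Discussion}\label{sec:disc}

For a short history, both bounds are governed by the event that the best candidate is online and the second best is in the history. Its probability is $\frac nN\cdot\frac h{N-1}$. On this event the threshold rule is sure to pick the maximum, and on shifted geometric progressions no algorithm does so noticeably more often on average.

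For a long history, $\rho(n,h)-1/2$ lies between $1/(8n-2)$ and $(2+\ln n)/(2n)$, and we leave its exact order open. We have not revisited the random-order upper bounds of~\cite{KNR}, or their algorithm that is competitive in both models at once.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:beat}}\label{apx:beat}

Draw a uniformly random $n$-subset $T\subseteq H$. With probability $\delta=\frac2{4n-1}$ use the second largest element of $T$ as a threshold, and otherwise use the largest. Accept the first candidate above the threshold. In every order, the profit is at least the smallest online candidate above the threshold, if one exists. Call this candidate $W$.

Condition on $T\cup O=\{\beta_1>\dots>\beta_{2n}\}$, and form the word whose $i$-th letter is $\mathsf O$ or $\mathsf T$ according to the set containing $\beta_i$. It is a uniformly random word with $n$ letters of each kind. The probability of a prefix does not change if we permute it or interchange the two letters.

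For $1\le i\le n+1$, let $b_i$ be the probability that $\beta_i$ is the best online candidate, that is, the probability of the prefix $\mathsf T^{i-1}\mathsf O$. Then every prefix made of $i-1$ letters $\mathsf O$ and one $\mathsf T$ also has probability $b_i$. We have $W=\beta_i$ in each of the following disjoint cases.
\begin{enumerate}
\item The threshold is the largest element of $T$, and the word starts with $\mathsf O^i\mathsf T$. This prefix is a permutation of $\mathsf O^{i-1}\mathsf{TO}$, so its probability is $a_i=b_i\frac{n-i+1}{2n-i}$.
\item The threshold is the second largest, and the word starts with $\mathsf O^i\mathsf{TT}$. This prefix has probability at least $a_i/2$. Indeed, for $i\le n$ the letter after $\mathsf O^i\mathsf T$ is $\mathsf T$ with probability $\frac{n-1}{2n-i-1}\ge\frac12$, and $a_{n+1}=0$.
\item The threshold is the second largest, exactly one of the first $i-1$ letters is $\mathsf T$, and the next two letters are $\mathsf{OT}$. There are $i-1$ such prefixes, each of probability $b_i\frac{n-1}{2n-i}$.
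\end{enumerate}
Adding the three cases,
\begin{align*}
\Pr[W=\beta_i]&\ge b_i\cdot\frac{(1-\delta/2)(n-i+1)+\delta(i-1)(n-1)}{2n-i}\\
&=b_i\cdot\frac{(4n-2)(n-i+1)+2(i-1)(n-1)}{(4n-1)(2n-i)}=\frac{2n}{4n-1}\,b_i .
\end{align*}
Multiply by $\beta_i$, sum over $i$, and average over $T\cup O$. \qed

\begin{thebibliography}{99}

\bibitem{CCES} J.~Correa, A.~Cristi, B.~Epstein and J.~A. Soto. The two-sided game of googol and sample-based prophet inequalities. In \emph{SODA}, 2020. arXiv:1907.06001.

\bibitem{CCFOT} J.~Correa, A.~Cristi, L.~Feuilloley, T.~Oosterwijk and A.~Tsigonias-Dimitriadis. The secretary problem with independent sampling. In \emph{SODA}, 2021. arXiv:2011.07869.

\bibitem{CDFS} J.~Correa, P.~D\"utting, F.~Fischer and K.~Schewior. Prophet inequalities for i.i.d.\ random variables from an unknown distribution. In \emph{EC}, 2019.

\bibitem{Fer} T.~S. Ferguson. Who solved the secretary problem? \emph{Statistical Science}, 4(3), 1989.

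\bibitem{GST} N.~Gravin, E.~Sun and Z.~G. Tang. Online ordinal problems: Optimality of comparison-based algorithms and their cardinal complexity. arXiv:2204.01418.

\bibitem{KNR} H.~Kaplan, D.~Naori and D.~Raz. Competitive analysis with a sample and the secretary problem. arXiv:1907.05350, 2019. Also in \emph{SODA}, 2020, and \emph{SIAM Journal on Computing}, 54(6):1489--1513, 2025.

\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.

\bibitem{MSM} S.~Moran, M.~Snir and U.~Manber. Applications of Ramsey's theorem to decision tree complexity. \emph{Journal of the ACM}, 32(4), 1985.

\bibitem{NV} P.~Nuti and J.~Vondr\'ak. Secretary problems: The power of a single sample. In \emph{SODA}, 2023. arXiv:2208.09159.

\bibitem{RWW} A.~Rubinstein, J.~Z. Wang and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020. arXiv:1911.07945.

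\end{thebibliography}
\end{document}
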